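\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\def\Rev{\mathrm{Rev}}
\def\E{\mathbb{E}}
\def\vl{\underline v}
\def\vh{\overline v}

\title{The value of pre-auction communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A seller hears nonbinding expressions of interest and then decides whether to give up an outside option and hold an auction. This paper asks how much such talk is worth when she cannot commit to how she will use it. No restriction is placed on strategies. With one round of messages, every equilibrium either has a bidder without whom the seller never strictly wants an auction, or leaves the monopoly price unchanged after every message. Holding fixed the probability of sale under commitment, talk with $n$ bidders yields at most a share $n^{-1/2+o(1)}$ of the gain from commitment. For any given $n$, no longer conversation, public or private, approximates the commitment payoff. If the seller would not hold an auction on her prior, a common-reserve rule attains that payoff. Without such a rule, approaching bidders publicly and one at a time recovers a share that does not vanish with $n$ and tends to one as auctions become rare.
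\end{abstract}

\section{Introduction}

Holding an auction is expensive, so sellers try to find out beforehand whether it will pay. A company sounds out acquirers before it hires bankers, and a regulator invites comments before it offers licenses. The answers bind nobody. In particular, they do not stop the seller from tilting the auction against those who sounded keen.

Yan (2026) models this situation. Bidders (he) send one round of cheap talk to a seller (she), who then takes an outside option or runs an optimal auction for her posterior beliefs. Yan shows that in pure, monotone, symmetric equilibria an auction requires a favorable message from every bidder, because each would like somebody else to deliver the good news. He also shows that, with two bidders, the seller gains from a rule requiring a common reserve price. But his finite-type examples show that other equilibria exist, and real sellers are not confined to one round. It is therefore open whether free riding really limits the value of talk, or whether a better equilibrium or a longer conversation would remove the need for commitment.

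This paper answers these questions. The first result (Theorem \ref{thm:dichotomy}) is a dichotomy for all equilibria of the one-round game, including mixed, non-monotone and asymmetric ones. Either some bidder is \emph{indispensable}, meaning that the other bidders' messages never justify an auction among them alone, or the prior monopoly price remains optimal after every message of every bidder.

The main result (Theorem \ref{thm:main}) is that one round of talk becomes worthless in large markets. With $n$ bidders, the gain from full commitment is of order $1/n$ when the decision to sell is in doubt, as is the bidders' total surplus in an auction. The gain from talk is at most $n^{-3/2+o(1)}$, uniformly over equilibria and outside options. The seller needs to learn whether anyone is in the top $1/n$ of the distribution. In equilibrium, either she depends on a single bidder or no message makes anyone much more likely to be there.

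The remaining results concern remedies. No conversation of any length, public or private, approximates the commitment payoff (Theorem \ref{thm:gap}). Hence a seller who would not auction on her prior does strictly better with a common reserve and one bit from each bidder than with unrestricted mechanisms and unlimited talk. Sequential talk is nevertheless a partial substitute for such a rule (Theorem \ref{thm:sequential}). The seller asks bidders in turn, in public, and stops asking at the first one who shows interest. This recovers a share of the commitment gain that stays positive as $n$ grows.

The technical starting point is that a bidder cannot influence the distribution of the prices he would accept (Lemma \ref{lem:rigid}). This replaces monotonicity as the source of structure. It ties the virtual values of every posterior to those of the prior, and so bounds how informative a message can be.

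\subsection{Related Literature}

The model and the free-riding intuition are due to Yan (2026). Lemma \ref{lem:rigid} strengthens his observation that all messages giving positive utility lead to the same lowest price, and Theorem \ref{thm:gap} extends his conclusion that monotone symmetric equilibria fall short of commitment. Ye (2007) and Quint and Hendricks (2018) study indicative bids when entry is costly to bidders.

The paper belongs to the literature on cheap talk (Crawford and Sobel, 1982) and on mechanism design with limited commitment (Bester and Strausz, 2001; Skreta, 2015; Liu et al., 2019; Doval and Skreta, 2022). Hidir and Vellodi (2021) and Ali, Lewis and Vasserman (2023) study what a consumer will reveal to a monopolist. In Terstiege and Wasser (2022), bidders commit to signals before an optimal auction is designed.

Theorem \ref{thm:main} resembles the results of Mailath and Postlewaite (1990) and Al-Najjar and Smorodinsky (2000), in which free riding follows because few agents can be pivotal. That argument is not enough here. Under commitment, a high bidder is pivotal with probability bounded away from zero and is happy to speak. The obstacle is the seller's response to what he says.

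Aumann and Hart (2003) and Krishna and Morgan (2004) show that extra rounds of talk can help, and Mao, Paes Leme and Wang (2022) study long exchanges of verifiable signals in bilateral trade. Theorem \ref{thm:gap} uses the fact that conversation preserves independence. The same fact underlies the impossibility of computing a disjunction privately between two parties (Chor and Kushilevitz, 1991).

Section \ref{sec:model} sets up the model. Section \ref{sec:one} analyzes one round of talk, Section \ref{sec:restricted} the common-reserve rule, and Section \ref{sec:long} sequential talk.

\section{Model}\label{sec:model}

A seller has one good and an outside option worth $c\in(0,\vh)$. There are $n\ge2$ risk-neutral bidders with independent private values drawn from $F$ on $V=[\vl,\vh]\subset\mathbb R_+$. The density $f$ is continuous and strictly positive. For a distribution $G$, write $\overline G(p)=G([p,\infty))$. The virtual value $\varphi=v-\overline F/f$ is strictly increasing and $\varphi(\vl)<0$, so the monopoly price $p_F=\varphi^{-1}(0)$ is interior.

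Play begins with a \emph{conversation} of finitely many rounds. In each round, the players simultaneously send costless messages from standard Borel sets. The seller sees every message. A bidder sees his own messages and a specified subset of the others, and the conversation is \emph{public} if he sees all of them. In the \emph{one-round game}, which is Yan's, each bidder sends a single message to the seller.

The seller then either takes $c$ or forfeits it and runs a mechanism. An \emph{unrestricted} seller may choose any mechanism that is dominant-strategy incentive compatible and interim individually rational for her posterior. A \emph{restricted} seller must choose a second-price auction with a common reserve. The seller is unrestricted unless stated otherwise. A bidder whose value lies outside the support of the posterior makes his best report inside it, as in Yan's Assumption 1, or declines to take part.

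Let $\Phi_k=\max\{0,\varphi(v_1),\dots,\varphi(v_k)\}$ and $R_k=\E\Phi_k$. Without talk the seller earns $\max\{c,R_n\}$. With full commitment she holds a second-price auction with reserve $r^*=\varphi^{-1}(c)$ exactly when some value exceeds $r^*$, and earns $\E\max\{c,\Phi_n\}$. The \emph{commitment gain} is
\[
\Delta^*(n,c)=\E\max\{c,\Phi_n\}-\max\{c,R_n\}.
\]

\subsection{Motivating example}

Let $n=2$, let values be uniform on $[0,1]$, and let $c=3/4$. Then $r^*=7/8$ and $\Delta^*=23/768$. Suppose both bidders are asked at once whether their values exceed $7/8$. A bidder who says no has posterior virtual value $2v-7/8$, while one who says yes has $2v-1$. The former therefore sometimes wins at a price below $7/8$, and types just above $7/8$ prefer to say no. This is the unraveling identified by Yan.

Now let the bidders speak in turn. A bidder says \emph{pass} if $v<2/3$, \emph{stop} if $2/3\le v<5/6$, and \emph{go} otherwise. Bidder 2 is asked only if bidder 1 passes, and the seller holds an auction only after \emph{go}. A bidder who says \emph{go} has virtual value at least $2/3$, so the seller has no wish to favor one who passed. After \emph{stop} she would wish to favor the speaker, but an auction raises at most $2/3+1/16<c$. This is an equilibrium. It gains $2/81$, about $82\%$ of $\Delta^*$.

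\subsection{Solution concept}

\begin{definition}
An \emph{equilibrium} is a profile of possibly mixed strategies such that almost every type of each bidder best responds, and the seller's final decision is optimal for her Bayesian posterior after almost every transcript.
\end{definition}

Off-path behavior is unrestricted, so the upper bounds below apply to every refinement. Let $\Delta^1(n,c)$ be the supremum, over equilibria of the one-round game, of the seller's payoff minus $\max\{c,R_n\}$. Define $\Delta^\infty(n,c)$ in the same way, taking the supremum over all conversations as well.

Two standard facts hold in every equilibrium. First, a bidder's messages depend on other values only through the transcript, so the posterior is a product $G_1\otimes\dots\otimes G_n$. Second, any type can imitate any other throughout the game. If $q$ indicates that an auction is held, revenue equivalence therefore gives
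\begin{equation}\label{eq:payoff}
\text{seller's payoff}\le\E[q\,\Phi_n+(1-q)c].
\end{equation}

\subsection{Optimal mechanisms for arbitrary posteriors}

Posteriors may have gaps and atoms. For a distribution $G$ on $V$, let $s(G)$ and $b(G)$ be the bottom and top of its support. For $z\ge0$ let
\[
M_G(z)=\max_{p\in V\cup\{\infty\}}(p-z)\overline G(p),
\]
where $p=\infty$ earns zero. A maximizer is \emph{optimal at cost $z$}. Put
\[
\psi_G(v)=\sup\{z\in[0,b(G)]:\text{some price }p\le v\text{ is optimal at cost }z\},
\]
with $\sup\emptyset=0$. This is a version of the positive part of the ironed virtual value.

\begin{lemma}\label{lem:prices}
The function $\psi_G$ is nondecreasing, $\psi_G(v)\le v$, and $\E_G(\psi_G-z)^+=M_G(z)$. If $p_k$ is optimal at cost $z_k$ and $(p_k,z_k)\to(p,z)$, where $p\ge z$ or $p<b(G)$, then $p$ is optimal at cost $z$. If $p$ is optimal at cost $z$, then:
\begin{enumerate}
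\item[(a)] If $p<b(G)$, then $p$ is in the support, $p\ge z$, and every price that is optimal at a lower cost is at most $p$.
\item[(b)] No lower price beats $p$ at a higher cost, and no higher price beats $p$ at a lower cost.
\item[(c)] If $z<\psi_G(v)$, then $p\le\min\{v,b(G)\}$. If $p\le v<b(G)$, then $z\le\psi_G(v)$.
\item[(d)] If $z<p$ and $p\pm\epsilon\in V$, the masses $g^-=G([p-\epsilon,p))$ and $g^+=G([p,p+\epsilon))$ satisfy
\[
(p-z)(g^--g^+)\le\epsilon(g^-+g^+),\qquad g^+\ge\frac{\epsilon\,\overline G(p)}{p+\epsilon}.
\]
\end{enumerate}
\end{lemma}

Given a product posterior, write $\psi_i=\psi_{G_i}(v_i)$ and $Z_i=\max_{j\ne i}\psi_j$. By Myerson (1981), in the form for arbitrary distributions (Skreta, 2007; Monteiro and Svaiter, 2010), optimal revenue is
\begin{equation}\label{eq:rev}
\Rev=\E\max_j\psi_j=\E[Z_i+M_{G_i}(Z_i)].
\end{equation}
Every optimal mechanism has the following two properties almost surely.
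\begin{enumerate}
\item[(M1)] If $\max_j\psi_j>0$, the good goes to a bidder attaining the maximum.
\item[(M2)] Bidder $i$ faces a possibly random price $P_i$, independent of his report, that is optimal for $G_i$ at cost $Z_i$.
\end{enumerate}
A bidder with any value $v\in V$ obtains expected utility $\E(v-P_i)^+$. The appendix recalls why (M2) holds. By \eqref{eq:rev}, $\Rev$ is increasing in each $G_i$ in the sense of first-order stochastic dominance. It is also weakly continuous, since $\sup_z|M_G(z)-M_{G'}(z)|$ is at most $1+\vh$ times the L\'evy distance between $G$ and $G'$.

\subsection{Large markets}

Choose the unit of money so that $f(\vh)=1$. Then, as $u,t\to0$,
\begin{equation}\label{eq:top}
\overline F(\vh-u)\sim u,\qquad \vh-\varphi(\vh-u)\sim2u,\qquad M_F(\vh-t)\sim t^2/4.
\end{equation}
For a fixed $c$, a large market makes the seller's decision obvious. To keep it in doubt, fix the probability $\alpha\in(0,1)$ of a sale under commitment, and define $c_n$ by $F(\varphi^{-1}(c_n))^n=1-\alpha$. Then $n(\vh-c_n)\to\kappa:=-2\log(1-\alpha)$. The variable $n(\vh-\Phi_n)$ has uniformly exponential tails and converges to an exponential variable with mean 2. Hence
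\begin{equation}\label{eq:commit}
n\,\Delta^*(n,c_n)\to\kappa-2+2e^{-\kappa/2}-(\kappa-2)^+>0.
\end{equation}
For large $n$, we have $c_n>R_n$ if $\alpha<1-1/e$, and $c_n<R_n$ if $\alpha>1-1/e$.

\section{Equilibrium analysis for one round of talk}\label{sec:one}

Fix an equilibrium of the one-round game. For a message $m$ of a given bidder, write $G_m$, $\psi_m$, $s(m)$ and $b(m)$ for the posterior and its associated objects. Let $\Rev_{-i}=\E[Z_i\mid m_{-i}]$ be the optimal revenue from the bidders other than $i$, and let $\theta_i=\Pr(\Rev_{-i}>c)$. Bidder $i$ is \emph{indispensable} if $\theta_i=0$.

\begin{theorem}\label{thm:dichotomy}
In every equilibrium of the one-round game, at least one of the following holds.
\begin{enumerate}
\item[(i)] Some bidder is indispensable.
\item[(ii)] For every bidder and almost every message $m$, the prior monopoly price $p_F$ is a monopoly price of $G_m$.
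\end{enumerate}
\end{theorem}

Truncating $F$ from above lowers its monopoly price. Informative threshold equilibria thus fall under (i), and if they are symmetric then every bidder is indispensable, in line with Yan's unanimity result. Case (ii) still allows messages to be informative, because types can be pooled in many ways that preserve the monopoly price. The next theorem shows that neither case leaves the seller much.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is a constant $C$, depending only on $F$ and $\epsilon$, such that
\[
\Delta^1(n,c)\le C\,n^{-3/2+\epsilon}\qquad\text{for all }n\ge2\text{ and all }c.
\]
\end{theorem}

Together with \eqref{eq:commit}, this gives the following.

\begin{corollary}
For every $\alpha\in(0,1)$ and $\epsilon>0$, $\Delta^1(n,c_n)/\Delta^*(n,c_n)=O(n^{-1/2+\epsilon})$.
\end{corollary}

The intuition is as follows. An indispensable bidder caps the seller's gain at his own marginal contribution, which is of order $n^{-2}$. If nobody is indispensable, a bidder can count on the auction sometimes taking place without his help. A message suggesting an unusually high value lowers his virtual value, and with many rivals this reduces his chance of winning exponentially. Making the auction more likely cannot compensate him. All messages must therefore imply nearly the same upper tail, and the seller can only average many weak signals.

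\subsection{Proof of Theorem \ref{thm:dichotomy}}

The proof has three steps.
\begin{enumerate}
\item The distribution of a bidder's price, below the top of his posterior, does not depend on his message.
\item This distribution is pinned between two functions of his virtual value.
\item If nobody is indispensable, no message guarantees that its sender will accept his lowest price. This forces the lowest price down to $p_F$.
\end{enumerate}

Set $P_i=\infty$ when no auction is held. Let $u_i(v\mid m)$ be the expected utility of type $v$ from message $m$, and let $U_i=\sup_m u_i(\cdot\mid m)$. This function is convex, nonnegative, nondecreasing and Lipschitz. Let $X_i$ be its right derivative on $[\vl,\vh)$.

\begin{lemma}\label{lem:rigid}
For almost every message $m$ of bidder $i$, we have $U_i(s(m))=0$ and
\[
\Pr(P_i\le v\mid m)=X_i(v)\qquad\text{for all }v\in[\vl,b(m)).
\]
If $b(m)<\vh$, then also $\Pr(P_i\le b(m)\mid m)\le X_i(b(m))$.
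\end{lemma}

\begin{proof}
For almost every $m$, $u_i(v\mid m)=\E[(v-P_i)^+\mid m]$, and by optimality and continuity this equals $U_i(v)$ on the support of $G_m$. By Lemma \ref{lem:prices}(a), no price falls below the support or in one of its gaps. So $U_i(s(m))=0$, and both functions vanish below $s(m)$. On a gap, $u_i(\cdot\mid m)$ is affine. The convex function $U_i$ lies above it and meets it at both endpoints, so they coincide there too. Thus $u_i(\cdot\mid m)\le U_i$, with equality on $[\vl,b(m)]$. Take right derivatives.
\end{proof}

Let $S_i$ consist of $\vh$ and the support of the measure with distribution function $X_i$. By Lemmas \ref{lem:prices} and \ref{lem:rigid}, each $p\in S_i$ with $p<b(m)$ is optimal for $G_m$ at some cost. Define
\[
Q_i(z)=\Pr(Z_i\le z),\qquad T_i(z)=\Pr(Z_i<z,\ \Rev_{-i}>c).
\]
These are ex-ante probabilities, and conditioning on bidder $i$'s message does not change them.

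\begin{lemma}\label{lem:sandwich}
The following hold for each bidder $i$.
\begin{enumerate}
\item[(a)] For almost every $m$, $T_i(\psi_m(v))\le X_i(v)$ for all $v<\vh$, and $X_i(v)\le Q_i(\psi_m(v))$ for all $v<b(m)$.
\item[(b)] Suppose $p\in S_i$, $p>\vl$, and $X_i(w)<T_i(z)$ for all $w<p$. Then, for almost every $m$, $p$ is optimal for $G_m$ at some cost in $[0,z]$.
\item[(c)] $T_i(\varphi(v))\le X_i(v)\le Q_i(\varphi(v))$ for all $v<\vh$.
\end{enumerate}
\end{lemma}

The lower bounds hold because the seller runs an auction whenever $\Rev_{-i}>c$, whatever $i$ says. Part (c) follows by averaging the seller's pricing conditions over messages. The details are in the appendix.

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Suppose $\theta_i>0$ for every $i$. Let $r_i=\inf\{v:X_i(v)>0\}$, with $r_i=\vh$ if the set is empty. Then $r_i\in S_i$, and $r_i\ge p_F>\vl$ by Lemma \ref{lem:sandwich}(c). By Lemma \ref{lem:rigid}, almost surely $P_i\ge r_i$ and $s(m_i)\le r_i$.

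Call a message of bidder $i$ a \emph{guarantee} if $s(m)=r_i$. Call $y(m)=\operatorname{ess\,inf}\psi_m$ its \emph{floor}. If $y(m)>0$, Lemma \ref{lem:prices}(c) shows that $s(m)$ is the monopoly price, so $\E_{G_m}\psi_m=s(m)$. Hence $y(m)\le s(m)$, with equality only if $M_{G_m}(s(m))=0$, that is, only if $G_m$ is a point mass. Since $F$ has no atom at $r_i$, almost every guarantee of bidder $i$ has a floor strictly below $r_i$.

When an auction is held, the largest floor is almost surely either zero or attained by a guarantee. Suppose otherwise. Then, with positive conditional probability, each bidder $j$ attaining it has $v_j<r_j$, while every other bidder has $\psi_j$ below it. By (M1), one of the former wins, which contradicts $P_j\ge r_j$.

Suppose that some bidders send guarantees with positive probability. Let $i$ be one of them with the largest $r_i$, and write $r=r_i$. Then $r<\vh$, and all floors are below $r$ whenever an auction is held. Since $\theta_i>0$, it follows that $T_i(r)>0$, and so $T_i(z)>0$ for some $z<r$. By Lemma \ref{lem:sandwich}(b), $r$ is optimal for almost every $G_m$ at a cost of at most $z$. Lemma \ref{lem:prices}(d), applied at $p=r$, gives
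\[
\E(g^--g^+)^+\le\frac{\epsilon}{r-z}\,\E(g^-+g^+)=O(\epsilon^2),
\]
where expectations are over $i$'s message. Posteriors average to $F$ and $f$ is continuous, so $\E(g^--g^+)=o(\epsilon)$. Therefore $\E(g^+-g^-)^+=o(\epsilon)$. But a guarantee has $g^-=0$ and $g^+\ge\epsilon/(r+\epsilon)$, a contradiction.

So guarantees have probability zero, and all floors are zero whenever an auction is held. Then $T_i(z)>0$ for every $i$ and every $z>0$. Apply Lemma \ref{lem:sandwich}(b) with $z\downarrow0$. It shows that $r_i$ is a monopoly price of almost every $G_m$. Averaging, $r_i$ is a monopoly price of $F$, so $r_i=p_F$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The proof uses two lemmas, proved in the appendix. The first says that an auction remains possible when all of a bidder's rivals turn out to be weak.

\begin{lemma}\label{lem:persist}
Suppose $\theta_i\ge n^{-2}$, and let $\beta,\delta\in(0,1)$. For $j\ne i$, let $B_j$ be an event determined by $(v_j,m_j)$ with $\Pr(B_j\mid m_j)\le\beta$ almost surely. Then
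\[
\Pr(\Rev_{-i}>c\text{ and no }B_j\text{ occurs})\ge\exp\Big(-\frac{1+\delta}{1-\beta}\sum_{j\ne i}\Pr(B_j)-C\log n\Big),
\]
where $C$ depends only on $\beta$ and $\delta$.
\end{lemma}

The second turns a lower bound on the chance of winning into a bound on every posterior.

\begin{lemma}\label{lem:tails}
Let $K\ge2$ and $0<u_0<u_1\le\min\{\vh/K,\vh-\vl\}$. Suppose $X_i(\vh-u)>Q_i(\vh-Ku)$ for all $u\in[u_0,u_1]$. Then, for almost every message $m$ of bidder $i$,
\[
\overline G_m(\vh-u)\le2(u/u_1)^{1/(K-1)}\qquad\text{for all }u\in[u_0,u_1].
\]
\end{lemma}

Under the prior, $\vh-\varphi(\vh-u)\sim2u$, so the best one can hope for is $K$ close to 2. The plan is to apply Lemma \ref{lem:tails} first with a large $K$, and then to use the result to apply it with any $K>2$. It suffices to consider large $n$. Constants below never depend on $n$, $c$ or the equilibrium. Put $\ell=(\log n)/n$ and
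\[
\lambda(t)=\frac1n\sum_j\Pr(\psi_j>\vh-t),\qquad t\in[0,\vh].
\]
Since $M_G$ is convex in $G$,
\begin{equation}\label{eq:integral}
\int_0^t\lambda=\frac1n\sum_j\E M_{G_{m_j}}(\vh-t)\ge M_F(\vh-t).
\end{equation}
As $\lambda$ is nondecreasing, \eqref{eq:top} gives $\lambda(t)\ge at$ for a constant $a>0$. By independence,
\begin{equation}\label{eq:Q}
Q_i(\vh-t)\le e^{1-n\lambda(t)}\le e^{1-ant}.
\end{equation}

\medskip\noindent\emph{Step 1: nearly indispensable bidders.}
Suppose $\theta_i<n^{-2}$ for some $i$. The seller's gain is at most
\[
\E(\Rev-c)^+\le\E(\psi_i-Z_i)^++\vh\theta_i
\le\int_0^{\vh}\overline F(\vh-t)\,e^{1-ant}\,dt+\vh n^{-2}=O(n^{-2}).
\]
From now on, assume $\theta_i\ge n^{-2}$ for every $i$.

\medskip\noindent\emph{Step 2: a first bound on posteriors.}
Fix $z_0\in(p_F,\vh)$. By Theorem \ref{thm:dichotomy}, $\overline G_m(z_0)\le p_F/z_0<1$ for almost every message. Choose $u_1>0$ with $\varphi(\vh-u_1)\ge z_0$. For $u\in[\ell,u_1]$, apply Lemma \ref{lem:persist} to $B_j=\{v_j\ge\varphi(\vh-u)\}$, which has probability $O(u)$. Since $\psi_j\le v_j$, Lemma \ref{lem:sandwich}(c) gives
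\[
X_i(\vh-u)\ge T_i(\varphi(\vh-u))\ge e^{-Cnu}.
\]
By \eqref{eq:Q}, Lemma \ref{lem:tails} applies with $u_0=\ell$ and a large constant $K$, after shrinking $u_1$ if needed. Thus, for each $\delta>0$, there is $t_\delta>0$ such that, for large $n$,
\begin{equation}\label{eq:diffuse}
\overline G_m(\vh-t_\delta)\le\delta\quad\text{for every bidder and almost every }m.
\end{equation}
For events contained in $\{v_j\ge\vh-t_\delta\}$, the factor in Lemma \ref{lem:persist} can therefore be taken as close to one as we like.

\medskip\noindent\emph{Step 3: virtual values are distributed almost as under the prior.}
I claim that for every $\eta>0$ there are $C_\eta$ and $t_\eta>0$ such that, for large $n$ and all $t,u\in(0,t_\eta]$,
\begin{align}
\lambda(t)&\le(\tfrac12+\eta)t+C_\eta\ell,\label{eq:up}\\
\lambda(t)&\ge(\tfrac12-\eta)t-C_\eta\ell,\label{eq:down}\\
X_i(\vh-u)&\ge\exp\big(-n[(1+\eta)u+C_\eta\ell]\big).\label{eq:X}
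\end{align}

For \eqref{eq:up}, let $w=\varphi^{-1}(\vh-t)$, so that $\overline F(w)\sim t/2$. Let $A$ be the event that $\Rev_{-1}>c$ and all $n$ values are below $w$. By Lemma \ref{lem:persist} and \eqref{eq:diffuse},
\[
\Pr(A)\ge\exp\big(-n[(\tfrac12+\eta)t+C\ell]\big).
\]
On $A$ an auction is held. By (M1), either every $\psi_j$ is zero or a bidder with value below $w$ wins. Lemmas \ref{lem:rigid} and \ref{lem:sandwich}(c) and inequality \eqref{eq:Q} give
\[
\Pr(A)\le Q_1(\vh-t)+\sum_iX_i(w)\le(n+1)e^{1-n\lambda(t)}.
\]
Comparing the two bounds proves \eqref{eq:up}.

For \eqref{eq:down}, take $\delta\in(0,1)$. Use \eqref{eq:top}, \eqref{eq:integral}, and \eqref{eq:up} with $\delta^2$ in place of $\eta$. For small $t$,
\begin{align*}
\delta t\lambda(t)\ge\int_{(1-\delta)t}^t\lambda
&\ge(\tfrac14-\delta^2)t^2-\tfrac12(\tfrac12+\delta^2)(1-\delta)^2t^2-C\ell t\\
&\ge(\tfrac\delta2-2\delta^2)t^2-C\ell t.
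\end{align*}
Divide by $\delta t$ and take $\delta\le\eta/2$.

For \eqref{eq:X}, let $t=\vh-\varphi(\vh-u)\sim2u$ and $B_j=\{\psi_j\ge\vh-t\}$. The probabilities of these events sum to at most $n\lambda(t+)$. Lemma \ref{lem:sandwich}(c), Lemma \ref{lem:persist}, \eqref{eq:diffuse} and \eqref{eq:up}, used with smaller tolerances, give \eqref{eq:X}.

\medskip\noindent\emph{Step 4: a second bound on posteriors.}
Fix $K>2$ and choose $\eta>0$ with $(\frac12-\eta)K>1+2\eta$. By \eqref{eq:Q}, \eqref{eq:down} and \eqref{eq:X}, there are constants $L$ and $u_1>0$ such that $X_i(\vh-u)>Q_i(\vh-Ku)$ on $[L\ell,u_1]$. Take $L$ large enough that also $F(\vh-L\ell)^n\le n^{-2}$, and set $u=L\ell$. By Lemma \ref{lem:tails},
\begin{equation}\label{eq:sharp}
\overline G_m(\vh-u)\le Cu^{1/(K-1)}\quad\text{for every bidder and almost every }m.
\end{equation}

\medskip\noindent\emph{Step 5: aggregation.}
Let $z=\varphi(\vh-u)$ and $Y=\E[\max\{z,\Phi_n\}\mid m_1,\dots,m_n]$. Define $Y_i$ in the same way with bidder $i$ left out. Then
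\[
\E Y\le R_n+\vh n^{-2},\qquad 0\le Y-Y_i\le(\vh-z)\,\overline G_{m_i}(\vh-u).
\]
The Efron--Stein inequality states that $\operatorname{Var}Y\le\sum_i\E(Y-Y_i)^2$ when $Y$ is a function of independent variables and $Y_i$ does not depend on the $i$th (Boucheron, Lugosi and Massart, 2013, Theorem 3.1). Since $\E\overline G_{m_i}(\vh-u)=\overline F(\vh-u)$, \eqref{eq:top} and \eqref{eq:sharp} give
\[
\operatorname{Var}Y\le Cnu^{3+1/(K-1)}.
\]
By \eqref{eq:payoff}, the seller's payoff is at most
\[
\E\max\{c,Y\}\le\max\{c,R_n\}+\vh n^{-2}+\sqrt{\operatorname{Var}Y}.
\]
Since $u=L(\log n)/n$, taking $K$ close enough to 2 completes the proof.\qed

\section{Restricted seller}\label{sec:restricted}

A common reserve removes the penalty for speaking up. The following is Yan's two-bidder construction, which works for any $n$.

\begin{proposition}\label{prop:restricted}
Let the seller be restricted. If $c\ge R_n$, she attains her commitment payoff in a one-round equilibrium with two messages. If $p_F\le c<R_n$, she gains at least $(c-\varphi(c))F(c)^n$ in such an equilibrium. In particular, for every $\alpha\in(0,1)$, her share of $\Delta^*(n,c_n)$ is bounded away from zero as $n\to\infty$.
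\end{proposition}

\begin{proof}
Let $\tau=r^*$ in the first case and $\tau=c$ in the second. Bidders report whether $v\ge\tau$, and the seller holds an auction with reserve $\tau$ if anyone does so. After such a report, a lower reserve only reduces the price, and a higher one excludes types with $\varphi\ge0$. Revenue is at least $\tau\ge c$. After $n$ low reports, revenue is at most $\min\{R_n,\tau\}\le c$. Each bidder obtains $(v-\max\{\tau,\max_{j\ne i}v_j\})^+$, and no deviation yields more. In the second case the gain is $\E[(c-\Phi_n)\mathbf 1\{\max_jv_j<c\}]$. The last claim follows from \eqref{eq:top} and \eqref{eq:commit}.
\end{proof}

An unrestricted seller cannot match this by talking longer.

\begin{theorem}\label{thm:gap}
For every $n\ge2$ and every $c\in(0,\vh)$, $\Delta^\infty(n,c)<\Delta^*(n,c)$.
\end{theorem}

Since $\Delta^\infty$ is a supremum, the theorem rules out approximation as well as attainment. The idea is that, under independent posteriors, a seller who is sure that some value exceeds $r^*$ must know whose it is. Her posterior about that bidder has more mass just above $r^*$ than just below. Other posteriors must have the opposite imbalance, and at those she wants to discriminate. The proof is in the appendix.

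\begin{corollary}
If $c\ge R_n$, a restricted seller who receives one bit from each bidder earns more than an unrestricted seller in every equilibrium of every conversation. The difference is bounded below by a positive number depending only on $F$, $n$ and $c$.
\end{corollary}

\section{Extensions to sequential talk}\label{sec:long}

\subsection{Asking one bidder at a time}

The conclusion of Theorem \ref{thm:main} fails once bidders can speak in turn.

\begin{theorem}\label{thm:sequential}
There is a function $\sigma:(0,1-1/e)\to(0,1]$, independent of $F$, such that
\[
\liminf_{n\to\infty}\frac{\Delta^\infty(n,c_n)}{\Delta^*(n,c_n)}\ge\sigma(\alpha)
\qquad\text{and}\qquad\lim_{\alpha\to0}\sigma(\alpha)=1.
\]
The bound is achieved by public conversations with pure monotone answers, in which every auction held is a second-price auction with a common reserve.
\end{theorem}

The conversation generalizes the motivating example. Fix thresholds $\tau_1\le\dots\le\tau_n<\vh$ with $\varphi(\tau_1)>\vl$. In round $k$, if everyone so far has passed, bidder $k$ says
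\[
\text{\emph{pass} if }v_k<\varphi(\tau_k),\qquad
\text{\emph{stop} if }\varphi(\tau_k)\le v_k<\tau_k,\qquad
\text{\emph{go} if }v_k\ge\tau_k.
\]
After the first \emph{stop} or \emph{go}, later bidders randomize over all three messages independently of their values. After \emph{go} in round $k$, the seller holds a second-price auction with reserve $\tau_k$. Otherwise she takes $c$. Every transcript has positive probability, so no off-path beliefs are needed.

\begin{lemma}\label{lem:protocol}
After \emph{go} in round $k$, the prescribed auction is optimal and raises
\[
\Rev_k=\E\big[\max\{\varphi(v),\Phi_{n-k}\}\mid v\ge\tau_k\big],
\]
where $v$ is independent of $\Phi_{n-k}$. If $\Rev_k\ge c$ for all $k$, and optimal revenue is at most $c$ whenever nobody has said \emph{go} in earnest, then the strategies form an equilibrium. The seller's payoff is
\begin{equation}\label{eq:gain}
c+\sum_{k=1}^n\overline F(\tau_k)(\Rev_k-c)\prod_{j<k}F(\varphi(\tau_j)).
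\end{equation}
\end{lemma}

Here a message is in earnest if all earlier bidders have passed.

\begin{proof}
After \emph{go}, the virtual values of bidders $k,\dots,n$ are still given by $\varphi$, and bidder $k$'s is at least $\varphi(\tau_k)$. A bidder $j<k$ has $\psi_j\le v_j<\varphi(\tau_j)\le\varphi(\tau_k)$. So it is optimal to allocate to the highest value, and the reserve $\tau_k$ leaves bidder $k$'s lowest type no rent.

When bidder $k$ is asked, every auction that can follow has a reserve of at least $\tau_k$. Types below $\tau_k$ get zero whatever they say. A higher type gets $(v-\max\{\tau_k,v_{k+1},\dots,v_n\})^+$ from \emph{go}, zero from \emph{stop}, and no more from \emph{pass} than from \emph{go}.
\end{proof}

One choice of thresholds meets the seller's conditions automatically. For $c>R_n$, define $\tau_k$ by
\begin{equation}\label{eq:thresholds}
\E\max\{\tau_k,\Phi_{n-k}\}=c.
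\end{equation}
These thresholds are nondecreasing in $k$. After \emph{stop} in round $k$, or after $k=n$ passes, the first $k$ values are below $\tau_k$, so revenue is at most $c$. After \emph{go}, Jensen's inequality and $\E[\varphi(v)\mid v\ge\tau_k]=\tau_k$ give $\Rev_k\ge c$. The appendix shows that the resulting gain is of order $1/n$, and that higher thresholds capture nearly all of $\Delta^*$ when $\alpha$ is small.

The message \emph{stop} is essential to this construction. The types who send it are the ones the seller would be tempted to favor, and their willingness to end the process is what makes it safe for high types to speak.

\subsection{A seller who is already willing to sell}

Theorem \ref{thm:sequential} concerns a seller who needs good news before she will hold an auction. Among monotone equilibria, this limitation cannot be removed.

\begin{proposition}\label{prop:willing}
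There is a constant $C$, depending only on $F$, with the following property. Suppose $c<R_n-Cn^{-2}\log n$. Consider a public conversation with finite message sets, and an equilibrium in which bidders' strategies are pure and monotone at every history. Then no information is transmitted.
\end{proposition}

The hypothesis holds at $c_n$ for large $n$ whenever $\alpha>1-1/e$. Thus $\alpha=1-1/e$ is the boundary for monotone public talk in large markets. Such talk can persuade a reluctant seller to hold an auction, but it cannot dissuade a willing one.

\subsection{Discussion}

Three quantitative questions remain open. I do not show that the exponent $3/2$ in Theorem \ref{thm:main} is sharp. The margin in Theorem \ref{thm:gap} may depend on $n$. And Proposition \ref{prop:willing} does not cover non-monotone conversations, which might be valuable to a willing seller.

\section{Conclusion}

Free riding in pre-auction communication is not an artifact of monotone or symmetric play. When many bidders speak at once to a seller who may discriminate, every equilibrium loses almost all the value of their information. A reluctant seller has two remedies. She can bind herself to equal treatment, which restores her commitment payoff. Or she can approach bidders in turn and in public, which requires no commitment and recovers part of the loss. In a given market, no amount of talk recovers all of it.

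\appendix
\section{Appendix: Omitted proofs}

\begin{proof}[Proof of Lemma \ref{lem:prices}]
(a) If $p<b(G)$, then $\overline G(p)>0$, so $p\ge z$. If $p$ were outside the support, a slightly higher price would do better. If $p'>p$ were optimal at a lower cost, adding the two optimality inequalities would give $\overline G(p')=\overline G(p)>0$, and $p'$ would beat $p$ at cost $z$.

(b) This follows because $\overline G$ is nonincreasing.

(c) If $z<\psi_G(v)$, then $z<b(G)$, so $M_G(z)>0$ and $p\le b(G)$. Some $p'\le v$ is optimal at a cost above $z$. Either $p'\ge b(G)\ge p$, or $p\le p'$ by (a). The second statement follows from the definition of $\psi_G$, since $z\le p<b(G)$.

(d) Comparing $p$ with $p-\epsilon$ and with $p+\epsilon$ gives
\[
(p-z)g^-\le\epsilon(\overline G(p)+g^-),\qquad(p-z)g^+\ge\epsilon(\overline G(p)-g^+).
\]
Subtract to get the first inequality. Rearrange the second comparison to get the other.

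Monotonicity of $\psi_G$ is immediate, and $\psi_G(v)\le v$ follows from (a). The convex function $M_G$ satisfies $-M_G'(z)=\overline G(p)$ wherever it is differentiable, for any optimal $p$. By (c), this equals $\Pr(\psi_G>z)$ for almost every $z$. Integrating gives $\E(\psi_G-z)^+=M_G(z)$. The statement about limits follows from (a), continuity of $M_G$, and upper semicontinuity of $\overline G$.
\end{proof}

\begin{proof}[Derivation of (M2)]
Given the other reports, a dominant-strategy mechanism offers bidder $i$ a lottery over posted prices together with a lump sum. At an optimum, the lump sums have mean zero and ties are resolved in the seller's favor. Taking $z=\psi_G(p)$ in $(p-z)\overline G(p)\le M_G(z)$ gives $p\overline G(p)\le\E[\psi_G\mathbf 1\{v\ge p\}]$. So, if $x_i$ denotes the allocation, revenue is at most $\sum_i\E[\psi_ix_i]\le\E\max_i\psi_i$. By \eqref{eq:rev}, both inequalities bind at an optimum. This gives (M1) and
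\[
\E[(P_i-Z_i)\overline G_i(P_i)]=\E[(\psi_i-Z_i)x_i]=\E M_{G_i}(Z_i),
\]
which is (M2). Prices above the support may be replaced by $\infty$, and the rest lie in the support. A type outside the support therefore obtains $\E(v-P_i)^+$ by reporting the nearest point of the support below him, or by declining if there is none.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sandwich}]
(a) If $\Rev_{-i}>c$, an auction is held. If also $Z_i<\psi_m(v)$, then $P_i\le\min\{v,b(m)\}$ by (M2) and Lemma \ref{lem:prices}(c). Likewise, $P_i\le v<b(m)$ implies $Z_i\le\psi_m(v)$. Apply Lemma \ref{lem:rigid}.

(b) By (a), $\psi_m(w)<z$ for all $w<p$. Discard the null set of messages whose posteriors have an atom at $p$. If $b(m)\le p$, then $\psi_m<z$ almost surely under $G_m$. So $M_{G_m}(z)=0$, and $p$ is optimal at cost $z$.

If $b(m)>p$, then $p$ is optimal at some cost. Suppose that cost exceeds $z$. By Lemma \ref{lem:prices}(a), every price optimal at cost $z$ is at most $p$. None is below $p$, by Lemma \ref{lem:prices}(c). So $p$ is optimal at cost $z$.

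(c) Suppose $X_i(v)<T_i(\varphi(v))$. Since $T_i$ is left-continuous and $T_i(0)=0$, there is $z\in(0,\varphi(v))$ with $X_i(v)<T_i(z)$. Let $p=\inf\{w:X_i(w)\ge T_i(z)\}$, with $p=\vh$ if the set is empty. Then $p>v$ and $p\in S_i$. By (b) and Lemma \ref{lem:prices}(b), no price below $p$ beats $p$ at cost $z$, for almost every $G_m$. Averaging, the same is true for $F$. Hence $\varphi(p)\le z<\varphi(v)$, a contradiction.

For the upper bound, suppose $X_i(v)>\Pr(Z_i<z)$ for some $z\ge0$. It suffices to show that $\varphi(v)\ge z$. Let $p=\inf\{w:X_i(w)>\Pr(Z_i<z)\}$, so that $p\le v$ and $p\in S_i$.

Take $m$ with $b(m)>p$. For each $w\in(p,b(m))$, the event $\{P_i\le w,\ Z_i\ge z\}$ has positive probability given $m$. Letting $w\downarrow p$, some $p'\le p$ is optimal for $G_m$ at a cost of at least $z$. The price $p$ is also optimal at some cost, and if $p'<p$ that cost is at least $z$ by Lemma \ref{lem:prices}(a). In either case, no price above $p$ beats $p$ at cost $z$. The same is true for almost every $m$ with $b(m)\le p$, since then $\overline G_m(p)=0$. Averaging gives $z\le\varphi(p)\le\varphi(v)$.
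\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:persist}]
The variables $\pi_j=\Pr(B_j\mid m_j)$ are independent and lie in $[0,1]$. Let $\nu=\sum_j\E\pi_j$. Then $\E e^{\delta\sum_j\pi_j}\le e^{(e^\delta-1)\nu}\le e^{\delta(1+\delta)\nu}$. By Markov's inequality, with probability at least $1/(2n^2)$ the messages satisfy both
\[
\Rev_{-i}>c\qquad\text{and}\qquad\sum_j\pi_j\le(1+\delta)\nu+\delta^{-1}\log(2n^2).
\]
Given the messages, no $B_j$ occurs with probability $\prod_j(1-\pi_j)\ge\exp(-\sum_j\pi_j/(1-\beta))$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tails}]
Let $N(t)=M_{G_m}(\vh-t)$. Take $t=Ku$ with $u\in[u_0,u_1]$ and $N(t)>0$, and let $p$ be optimal at cost $\vh-t$. If $b(m)\le\vh-u$, then $p\le\vh-u$. Otherwise Lemma \ref{lem:sandwich}(a) gives $Q_i(\psi_m(\vh-u))>Q_i(\vh-t)$. So $\psi_m(\vh-u)>\vh-t$, and again $p\le\vh-u$. Thus, for almost every $t\in[Ku_0,Ku_1]$,
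\[
N(t)\le(t-u)\overline G_m(p)=(1-1/K)\,tN'(t).
\]
It follows that $t^{-K/(K-1)}N(t)$ is nondecreasing on this interval. Since $N(Ku_1)\le Ku_1$,
\[
(K-1)u\,\overline G_m(\vh-u)\le N(Ku)\le Ku\,(u/u_1)^{1/(K-1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Write $r=r^*$ and $S=\{\max_jv_j\ge r\}$. Suppose a sequence of equilibria, of possibly different conversations, has payoffs converging to the commitment payoff.

\emph{Passing to a limit.} By \eqref{eq:payoff}, $\E[|q-\mathbf 1_S|\,|\Phi_n-c|]\to0$. Since $\Pr(\Phi_n=c)=0$, we get $\E|q-\mathbf 1_S|\to0$. Expected auction revenue therefore converges to $\E[\mathbf 1_S\Phi_n]$, the revenue of the second-price auction with reserve $r$.

Each equilibrium defines a sub-probability measure on posteriors $G=(G_1,\dots,G_n)$, namely their law on the event that an auction is held. The space of posteriors is weakly compact, so a subsequence converges to some $\mu$. The $\mu$-integral of $G_1\otimes\dots\otimes G_n$ is the prior restricted to $S$. By continuity of $\Rev$, $\int\Rev\,d\mu=\E[\mathbf 1_S\Phi_n]$.

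It follows that the second-price auction with reserve $r$ is optimal for $\mu$-almost every $G$. Its prices $P_j=\max\{r,\max_{k\ne j}v_k\}$ satisfy (M2). Also, for almost every $G$, ties have probability zero, no $G_j$ has an atom at $r$, and some bidder $i$ is \emph{sure}, meaning $\overline G_i(r)=1$.

\emph{Posteriors with one sure bidder.} Let $\mathcal A_i$ be the set of such $G$ in which only $i$ is sure. Fix $G\in\mathcal A_i$ and let $z=\lim_{v\downarrow r}\psi_{G_i}(v)$. I claim that $z<r$ and that $r$ is optimal at cost $z$ for every $G_j$.

With positive probability, all other values are below $r$. On that event, $P_i=r$ is optimal at cost $Z_i$. Hence $r=s(G_i)$, and $Z_i\le z$ by Lemma \ref{lem:prices}(c). Moreover, $r-Z_i=M_{G_i}(Z_i)=\E\psi_i-Z_i$. So $M_{G_i}(z)=\E\psi_i-z=r-z$, and $z<r$ because $M_{G_i}(r)>0$.

For $j\ne i$, consider the event that all bidders other than $i$ and $j$ have values below $r$. There $P_j=v_i$ and $Z_j=\psi_{G_i}(v_i)$. Letting $v_i\downarrow r$ proves the claim.

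\emph{Counting mass near $r$.} Fix $\delta\in(0,\vh-r)$. Let $E_j$ be the event that one bidder other than $j$ has a value of at least $r+\delta$ and the remaining $n-2$ have values below $r$. Let $W_j$ be its probability under $G$. Let $g_j^\pm$ be the masses in Lemma \ref{lem:prices}(d) for $G_j$ at $p=r$. Since $E_j\subset S$ and $E_j$ does not involve $v_j$,
\begin{equation}\label{eq:balance}
\int W_jg_j^\pm\,d\mu=\Pr(E_j)f(r)\epsilon+o(\epsilon).
\end{equation}
If $W_jg_j^->0$, then $j$ is not sure and at most one other bidder is. So $G\in\mathcal A_i$ for some $i\ne j$. Optimality of $r$ for $G_i$ gives $W_j\le\overline G_i(r+\delta)\le(r-z)/\delta$. Lemma \ref{lem:prices}(d) for $G_j$ then gives
\begin{equation}\label{eq:small}
\int W_j(g_j^--g_j^+)^+\,d\mu\le\frac\epsilon\delta\int(g_j^-+g_j^+)\,d\mu=O(\epsilon^2).
\end{equation}
By \eqref{eq:balance} and \eqref{eq:small}, $\int W_j(g_j^+-g_j^-)^+d\mu=o(\epsilon)$. But $g_j^+-g_j^-\ge\epsilon/(r+\epsilon)$ on $\mathcal A_j$. So $W_j=0$ almost everywhere on $\mathcal A_j$.

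This holds for every $j$ and every rational $\delta$. Hence, almost everywhere on each $\mathcal A_i$, no bidder other than $i$ has any mass above $r$. In particular, $g_j^+=0$ whenever $W_jg_j^->0$. Then \eqref{eq:small} says that $\int W_jg_j^-d\mu=O(\epsilon^2)$, contradicting \eqref{eq:balance}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sequential}]
Here $\kappa<2$, so $c_n>R_n$ for large $n$. Use the thresholds \eqref{eq:thresholds}. If $k/n\to x\in[0,1)$, then $n(\vh-\Phi_{n-k})$ converges to an exponential variable $W_x$ with mean $2/(1-x)$. So $n(\vh-\tau_k)\to h(x)$, where $h(x)\in(0,\infty)$ solves
\[
\E\min\{h(x),W_x\}=\kappa.
\]
The function $h$ is continuous and decreasing. In particular, $\tau_1=\vh-O(1/n)$, so Lemma \ref{lem:protocol} applies for large $n$.

Given $v\ge\tau_k$, the variable $n(\vh-\varphi(v))$ converges to $2h(x)\xi$, where $\xi$ is uniform on $[0,1]$. All terms of the sum in \eqref{eq:gain} are nonnegative. By \eqref{eq:top} and Fatou's lemma,
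\[
\liminf_n n\Delta^\infty(n,c_n)\ge\int_0^1e^{-2\int_0^xh}\,h(x)\,\big(\kappa-\E\min\{2h(x)\xi,W_x\}\big)\,dx.
\]
The integrand is positive because $y\mapsto\E\min\{y,W_x\}$ is strictly concave and $\E[2\xi]=1$. The integral depends only on $\kappa$. Dividing by \eqref{eq:commit} gives a positive lower bound on the share.

For small $\alpha$, fix $\delta\in(0,1)$ and suppose $\kappa<\delta/4$. Use the constant threshold $\tau=\vh-h/n$ with $h=(1+\delta)\kappa/2$, and put $w=\varphi(\tau)$. For large $n$ we have $w<c_n<\tau$. Revenue is thus at least $\tau>c_n$ after \emph{go}, and below $c_n$ after $n$ passes.

After \emph{stop}, the speaker's posterior $G$ is $F$ conditioned on $[w,\tau)$. For large $n$, its density is at least $1/(2(\tau-w))$. So the price $w$ is optimal at cost $z=w-2(\tau-w)$. Replacing the passers' posteriors by $F$ only raises revenue. Since $y+M_G(y)$ is nondecreasing and 1-Lipschitz, \eqref{eq:rev} and \eqref{eq:top} bound revenue by
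\[
z+M_G(z)+\E(\Phi_{n-1}-z)^+\le w+nM_F(z)=\vh-\frac{2h-4h^2+o(1)}n.
\]
This is below $c_n$ for large $n$, because $2h-4h^2>\kappa$. Lemma \ref{lem:protocol} therefore applies.

The probability of an auction converges to $(1-e^{-2h})/2$, and each auction gains at least $\tau-c_n$. The limiting share is at least
\[
\frac{(\kappa-h)(1-e^{-2h})}{2(\kappa-2+2e^{-\kappa/2})},
\]
which tends to $1-\delta^2$ as $\kappa\to0$. Let $\sigma(\alpha)$ be the supremum of the lower bounds obtained in this proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:willing}]
At each history on the path, a bidder's possible types form an interval, which his next message divides into cells. Ignore cells of probability zero.

A bidder who chooses any cell but the top one almost surely never wins. To see this, let $s$ be the bottom of the top cell. Every price following that message is at least $s$, so type $s+\epsilon$ obtains at most $\epsilon$. If lower types won with positive probability, he could imitate one of them and obtain an amount bounded away from zero.

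Suppose information is transmitted. Take a history on the path at which an interval is divided for the first time. Construct a continuation, \emph{marking} some bidders along the way. In each round, let $s$ be the largest bottom of a top cell among unmarked bidders. Mark one bidder attaining $s$ if nobody is yet marked, or if $\varphi(s)\ge y$, where $y$ is the current \emph{level}. That bidder chooses the cell just below $s$, and the level becomes $y=s$. Everyone else chooses his top cell.

By induction, after each round every unmarked bidder has an interval $[s_j,\vh]$ with $\varphi(s_j)<y$. This also shows that a newly marked bidder's interval was divided, so the cell below $s$ exists.

At the end, the last marked bidder has virtual values arbitrarily close to $y$. Each unmarked bidder has virtual values bounded below $y$ with positive probability. By (M1), an auction would sometimes be won by a marked bidder, which is impossible. So no auction is held, and $\Rev\le c$ at this transcript.

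Let $y_1<y_2<\cdots$ be the successive levels. Since $\varphi(y_{k+1})\ge y_k$,
\[
\vh-y_{k+1}\le\frac{\vh-y_k}{1+\min f/\max f}.
\]
Thus $\overline F(y_k)\le n^{-3}$ for all $k$ beyond some $K=O(\log n)$. Drop the first $K$ marked bidders. Every other posterior stochastically dominates either $F$ or a truncation of $F$ within total variation distance $n^{-3}$ of it. By \eqref{eq:rev}, $\Rev\ge R_{n-K}-\vh n^{-2}$.

Finally, $R_k-R_{k-1}=\E M_F(\Phi_{k-1})=O(k^{-2})$. So $c\ge R_n-Cn^{-2}\log n$, after enlarging $C$ to cover small $n$. This contradicts the hypothesis.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Al-Najjar, N. and R. Smorodinsky (2000). Pivotal players and the characterization of influence. \emph{Journal of Economic Theory} 92.

Ali, S. N., G. Lewis and S. Vasserman (2023). Voluntary disclosure and personalized pricing. \emph{Review of Economic Studies} 90.

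Aumann, R. and S. Hart (2003). Long cheap talk. \emph{Econometrica} 71.

Bester, H. and R. Strausz (2001). Contracting with imperfect commitment and the revelation principle: The single agent case. \emph{Econometrica} 69.

Boucheron, S., G. Lugosi and P. Massart (2013). \emph{Concentration Inequalities}. Oxford University Press.

Chor, B. and E. Kushilevitz (1991). A zero-one law for Boolean privacy. \emph{SIAM Journal on Discrete Mathematics} 4.

Crawford, V. and J. Sobel (1982). Strategic information transmission. \emph{Econometrica} 50.

Doval, L. and V. Skreta (2022). Mechanism design with limited commitment. \emph{Econometrica} 90.

Hidir, S. and N. Vellodi (2021). Privacy, personalization, and price discrimination. \emph{Journal of the European Economic Association} 19.

Krishna, V. and J. Morgan (2004). The art of conversation: Eliciting information from experts through multi-stage communication. \emph{Journal of Economic Theory} 117.

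Liu, Q., K. Mierendorff, X. Shi and W. Zhong (2019). Auctions with limited commitment. \emph{American Economic Review} 109.

Mailath, G. and A. Postlewaite (1990). Asymmetric information bargaining problems with many agents. \emph{Review of Economic Studies} 57.

Mao, J., R. Paes Leme and K. Wang (2022). Interactive communication in bilateral trade. \emph{Innovations in Theoretical Computer Science}. arXiv:2106.02150.

Monteiro, P. and B. Svaiter (2010). Optimal auction with a general distribution: Virtual valuation without densities. \emph{Journal of Mathematical Economics} 46.

Myerson, R. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6.

Quint, D. and K. Hendricks (2018). A theory of indicative bidding. \emph{American Economic Journal: Microeconomics} 10.

Skreta, V. (2007). Optimal auctions with general distributions. Working paper, New York University.

Skreta, V. (2015). Optimal auction design under non-commitment. \emph{Journal of Economic Theory} 159.

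Terstiege, S. and C. Wasser (2022). Competitive information disclosure to an auctioneer. \emph{American Economic Journal: Microeconomics} 14.

Yan, E. (2026). Pre-auction strategic communication. arXiv:2603.17733.

Ye, L. (2007). Indicative bidding and a theory of two-stage auctions. \emph{Games and Economic Behavior} 58.

\endgroup
\end{document}
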